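\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A short proof of transversality]{A short proof of the Ebenfelt--Son transversality theorem, with the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a holomorphic mapping that takes a smooth real hypersurface $M\subset\C^{n+1}$ into a smooth real hypersurface $M'\subset\C^{N+1}$ whose Levi form has rank $r$. Ebenfelt and Son proved that $H$ is transversal to $M'$ if $2N-r\le 2n-2$ and $H$ is an immersion off a subvariety of codimension two. We deduce this theorem from one matrix identity and Sylvester's rank inequality.

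The argument also covers the case $2N-r=2n-1$, which they left open, and the resulting bound is sharp. The same identity improves their bound for finite maps from $2n-3$ to the sharp value $2n-1$.
\end{abstract}
\maketitle

\section{Introduction}

Hopf's lemma prevents a nonconstant holomorphic mapping between strictly pseudoconvex hypersurfaces from being tangent to its target. When the Levi form of the target is indefinite or degenerate, one looks for substitutes. Let $M\subset\C^{n+1}$ and $M'\subset\C^{N+1}$ be smooth real hypersurfaces, and let $H$ be holomorphic near $p\in M$, with $H(M)\subset M'$. One calls $H$ \emph{transversal} to $M'$ at $p$ if
\[
T_{H(p)}M'+dH(T_p\C^{n+1})=T_{H(p)}\C^{N+1}.
\]

For $N=n$ and $M$ of finite type, this holds for finite maps by Ebenfelt and Rothschild \cite{ER06}, and for all maps of full generic rank by Ebenfelt and Son \cite{ES12a}. For $N>n$, Baouendi, Ebenfelt and Rothschild \cite{BER07} found conditions that give transversality at generic points. Transversality at every point has been approached in two ways. One is to assume that the Levi forms are nondegenerate with equal signatures and that the target is a hyperquadric; see Baouendi--Huang \cite{BH05}, Huang--Zhang \cite{HZ15}, and the recent theorem of Huang--Zhang--Zhu \cite{HZZ26}, which allows any $N$. The other, taken by Ebenfelt and Son in \cite{ES12b}, allows arbitrary smooth hypersurfaces but restricts the set where $H$ drops rank. This note concerns the second approach.

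Write $H_Z$ for the $(N+1)\times(n+1)$ Jacobian matrix of $H$, and put
\[
W_H:=\{Z\colon \rk H_Z(Z)\le n\}.
\]
The empty set is considered to have infinite codimension. We prove the following.

\begin{theorem}\label{main}
Let $H\colon(\C^{n+1},p)\to(\C^{N+1},p')$ be a holomorphic germ taking a smooth real hypersurface $M\ni p$ into a smooth real hypersurface $M'\ni p'$, and let $r$ be the Levi rank of $M'$ at $p'$. If $W_H$ has codimension at least $2$ at $p$ and
\begin{equation}\label{bound}
2N-r\le 2n-1,
\end{equation}
then $H$ is transversal to $M'$ at $p$.
\end{theorem}

The main theorem of Ebenfelt and Son \cite[Theorem 1.1]{ES12b} is this statement with $2n-2$ in place of $2n-1$. They raised the question whether $2n-1$ suffices, and showed that $2n$ does not. The following variant of their example, which goes back to \cite{BER07} for $n=1$, shows that \eqref{bound} is sharp in each codimension $N-n$ from $1$ to $n$.

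\begin{example}\label{ex}
Let $1\le k\le n$ and $N=n+k$. In coordinates $(z,w)\in\C^n\times\C$ and $(z',\zeta,w')\in\C^n\times\C^k\times\C$, define $M$ and $M'$ by the vanishing of
\[
\rho=\re w+\sum_{j=1}^k|z_j|^2,\qquad
\rho'=\re\Big(w'+\sum_{j=1}^k\bar z_j'\zeta_j\Big).
\]
Then $r=2k$, so $2N-r=2n$. The map
\[
H(z,w)=(z,\ w+2z_1^2,\ 2z_1z_2,\ \dots,\ 2z_1z_k,\ z_1w)
\]
is an embedding that takes $M$ into $M'$ and is not transversal at $0$; see Section \ref{sec:example}.
\end{example}

The idea of the proof of Theorem \ref{main} is as follows. For defining functions $\rho$ and $\rho'$ we have $\rho'\circ H=a\rho$, and transversality means $a\ne0$. The bordered complex Hessian of $\rho'$ has rank at least $r+2$. Pulling it back by an immersion lowers the rank by at most $2(N-n)$. On the other hand, the bordered Hessian of $a\rho$ has rank at most $2$ wherever $a=\rho=0$. Comparing the two ranks gives $2N-r\ge 2n$. After complexification the locus $a=\rho=0$ is too large to lie over $W_H$, so the comparison can be made at a generic point of that locus.

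We take from \cite{ES12b} the use of formal complexification and the idea of counting ranks over the function field of a component of this locus. A rank count at a single real point occurs earlier, in \cite[Proposition 3.3]{BER07}. The bordered Hessian is classical: up to sign, its determinant is Fefferman's operator $J$, and \eqref{chain} below is the matrix form of the transformation law for $J$ \cite{Fe76}. The simplification comes from applying this matrix to the product $a\rho$. The proof in \cite{ES12b}, which is the only earlier one we know, uses normal coordinates, the generic transversality theorem of \cite{BER07}, a prime decomposition of the radical of $(a,\rho)$, a construction of vector fields tangent to its components, and a factorization theorem for $a$. None of these is needed here.

The same computation applies to finite maps, that is, germs with $H^{-1}(p')=\{p\}$. For these, $W_H$ may be a hypersurface.

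\begin{theorem}\label{finite}
Let $M$, $M'$, $H$ and $r$ be as in the first sentence of Theorem \ref{main}. If $M$ is of finite type at $p$, $H$ is finite at $p$, and $2N-r\le 2n-1$, then $H$ is transversal to $M'$ at $p$.
\end{theorem}

Example \ref{ex} shows that this bound is sharp as well. Following \cite{ES12b}, we obtain Theorem \ref{finite} from a statement about the sets
\[
W_H^s:=\{Z\colon\rk H_Z(Z)<s\}.
\]

\begin{theorem}\label{general}
Let $M$, $M'$, $H$ and $r$ be as in the first sentence of Theorem \ref{main}, with $M$ of finite type at $p$ and $H$ of generic rank $n+1$. Suppose that, for some $1\le s\le n$, the set $W_H^s$ has codimension at least $2$ at $p$ and
\[
2N-r\le n+s-1.
\]
Then $H$ is transversal to $M'$ at $p$.
\end{theorem}

The corresponding bounds in \cite[Theorems 1.4 and 1.5]{ES12b} are $2n-3$ and $n+s-3$. The case $s=n+1$ of the latter theorem is contained in Theorem \ref{main}.

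Theorems \ref{main} and \ref{general} also hold for formal hypersurfaces and formal maps, with the same proofs. In that setting, ``codimension at least $2$'' means that the relevant minors of $H_Z$ have no common nonunit factor in $\C[[Z]]$.

\section{Preliminaries}\label{sec:prelim}

We take $p=0$ and $p'=0$. Since $r\le N$, each of our hypotheses forces $n\ge1$. Let $\rho$ and $\rho'$ be smooth real defining functions of $M$ and $M'$. Then $\rho'\circ H=a\rho$ for a smooth function $a$. As $d(\rho'\circ H)(0)=a(0)\,d\rho(0)$, the map $H$ is transversal at $0$ exactly when $a(0)\ne0$.

Replace each function by its Taylor series at $0$, and write $\xi$ for $\bar Z$ and $\xi'$ for $\bar Z'$ (see \cite{BER99} for this standard step). We obtain
\begin{equation}\label{basic}
\rho'(H(Z),\bar H(\xi))=a(Z,\xi)\,\rho(Z,\xi)\quad\text{in }\C[[Z,\xi]],
\end{equation}
where a bar on a series conjugates its coefficients. Choose linear coordinates $Z=(z,w)$, $\xi=(\chi,\tau)$ in which the linear part of $\rho$ is $w+\tau$, and do the same in the target. By the formal implicit function theorem, $\rho=0$ can be solved for $\tau$ and also for $w$. Hence
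\begin{equation}\label{ring}
R:=\C[[Z,\xi]]/(\rho)\cong\C[[Z,\chi]]\cong\C[[z,\xi]].
\end{equation}
In particular, $R$ is a unique factorization domain.

The codimension hypotheses enter only through the next lemma.

\begin{lemma}\label{coprime}
Let $f_1,\dots,f_m$ be holomorphic germs at $0\in\C^{n+1}$ whose common zero set has codimension at least $2$. If $q\in R$ divides every $f_l(Z)$, or divides every $\bar f_l(\xi)$, then $q$ is a unit.
\end{lemma}

\begin{proof}
By the symmetry in \eqref{ring}, it is enough to treat the first case, with $R=\C[[Z,\chi]]$. Setting $\chi=0$ shows that $q(Z,0)$ divides every $f_l$ in $\C[[Z]]$. (In the formal setting this finishes the proof.)

Because the common zero set has codimension at least $2$, some complex $2$-plane $\Pi$ through $0$ meets it, near $0$, at most in the origin (see \cite{Ch89}). Let $t_1,t_2$ be linear coordinates on $\Pi$. By the Nullstellensatz, the ideal generated by the $f_l|_\Pi$ contains $t_1^k$ and $t_2^k$ for some $k$. The restriction of $q(Z,0)$ to $\Pi$ divides both of these monomials, so $q(0,0)\neq0$.
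\end{proof}

\section{The bordered Hessian and proof of Theorem \ref{main}}\label{sec:main}

Suppose that $a(0)=0$. Then $a$ is not a unit of $R$, so it is divisible by a prime element $q\in R$. (If $a=0$ in $R$, take any prime element.) Let $K$ be the fraction field of $R/(q)$. Both $a$ and $\rho$ vanish in $K$.

For a matrix over $\C[[Z,\xi]]$, we write $\rk_K$ for the rank of its image over $K$. Derivatives are always taken in $\C[[Z,\xi]]$, before passing to $K$, and gradients are columns. Put
\[
E:=a_Z\,\rho_\xi^t+\rho_Z\,a_\xi^t .
\]

\begin{proposition}\label{rank}
With this notation,
\begin{equation}\label{ineq}
2N-r\ \ge\ \rk_KH_Z+\rk_K\bar H_\xi-\rk_KE.
\end{equation}
\end{proposition}

\begin{proof}
The bordered Hessian of a series $u(Z,\xi)$ is
\[
B(u):=\begin{pmatrix}u&u_\xi^t\\ u_Z&u_{Z\xi}\end{pmatrix}.
\]
Let $B'$ be the $(N+2)\times(N+2)$ matrix $B(\rho')$ evaluated at $(H(Z),\bar H(\xi))$. The chain rule, applied to \eqref{basic}, gives
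\begin{equation}\label{chain}
\begin{pmatrix}1&0\\0&H_Z^t\end{pmatrix}B'
\begin{pmatrix}1&0\\0&\bar H_\xi\end{pmatrix}=B(a\rho).
\end{equation}
Since $a=\rho=0$ in $K$, the product rule shows that the right side equals $\left(\begin{smallmatrix}0&0\\0&E\end{smallmatrix}\right)$ over $K$.

In blocks of sizes $1,N,1$, the value of $B'$ at the origin is
\[
\begin{pmatrix}0&0&1\\0&\mathcal L'&*\\1&*&*\end{pmatrix},
\]
where $\mathcal L'$ is the Levi matrix of $M'$ at $0$. This matrix has rank $r+2$. Thus some minor of $B'$ of order $r+2$ is a unit, and $\rk_KB'\ge r+2$. Sylvester's inequality, applied twice to \eqref{chain}, now yields
\[
\rk_KE\ \ge\ (1+\rk_KH_Z)+(r+2)+(1+\rk_K\bar H_\xi)-2(N+2),
\]
which is \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $a(0)=0$, and take $q$ and $K$ as above. The set $W_H$ is the common zero set of the minors of $H_Z$ of order $n+1$. By Lemma \ref{coprime}, $q$ does not divide all of these minors, nor all those of $\bar H_\xi$. Hence $\rk_KH_Z=\rk_K\bar H_\xi=n+1$. The matrix $E$ is a sum of two matrices of rank at most one. So \eqref{ineq} gives $2N-r\ge 2(n+1)-2=2n$, contrary to \eqref{bound}.
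\end{proof}

\section{Proofs of Theorems \ref{finite} and \ref{general}}

Here $H_Z$ may drop rank over $K$. We shall see that $E$ then drops rank too, while $\bar H_\xi$ does not. The following lemma is a version of \cite[Lemma 4.2]{ES12b} and of an observation in the proof of \cite[Proposition 3.4]{ES12b}. We include a proof that avoids normal coordinates. Recall that $M$ is of finite type at $0$ if the CR vector fields, their conjugates and their iterated commutators span $\C T_0M$.

\begin{lemma}\label{onesided}
Let $q$ be a prime element of $R$ that divides a nonzero series $f(Z)\in\C[[Z]]$.
\begin{enumerate}
\item[(i)] There is $b\in\C[[Z]]$ with $qR=bR$.
\item[(ii)] If $M$ is of finite type at $0$, then $q$ divides no nonzero series in $\C[[\xi]]$.
\end{enumerate}
The same holds with $Z$ and $\xi$ interchanged.
\end{lemma}

\begin{proof}
(i) The prime $q$ divides some prime factor $b\in\C[[Z]]$ of $f$. The ring $R/(b)\cong(\C[[Z]]/(b))[[\chi]]$ is a domain, so $b$ remains prime in $R$. Hence $qR=bR$.

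(ii) Otherwise, (i) and its counterpart for $\xi$ give $qR=b(Z)R=c(\xi)R$. The Taylor series of the standard bases of $(1,0)$ and $(0,1)$ vector fields on $M$ are
\[
L_j=\rho_w\partial_{z_j}-\rho_{z_j}\partial_w,\qquad
\bar L_j=\rho_\tau\partial_{\chi_j}-\rho_{\chi_j}\partial_\tau,\qquad 1\le j\le n.
\]
They annihilate $\rho$, so they act as derivations of $R$. Since $L_jc=0$ and $\bar L_jb=0$, they preserve the ideal $qR$, and so do their iterated commutators. By finite type, $2n+1$ of these fields are linearly independent at $0$. Therefore each of the $2n+1$ partial derivative operators of $R=\C[[Z,\chi]]$ is an $R$-linear combination of them. It follows that $q$ divides all its first partial derivatives. This is impossible, because $q$ is a nonzero nonunit and so one of those derivatives vanishes to lower order than $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $a(0)=0$, and take $q$ and $K$ as in Section \ref{sec:main}. If $H_Z$ and $\bar H_\xi$ both have rank $n+1$ over $K$, then \eqref{ineq} gives $2N-r\ge2n\ge n+s$, a contradiction.

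By symmetry we may therefore assume that $\rk_KH_Z\le n$. Then $q$ divides every minor of $H_Z$ of order $n+1$, and one of these is a nonzero series in $Z$. Lemma \ref{onesided}(ii) shows that $\rk_K\bar H_\xi=n+1$. Lemma \ref{coprime}, applied to the minors of order $s$, shows that $\rk_KH_Z\ge s$. Finally, by Lemma \ref{onesided}(i), we have $qR=b(Z)R$, and so
\[
a=b(Z)\,u+v\rho\quad\text{for some }u,v\in\C[[Z,\xi]].
\]
Differentiating in $\xi$ gives $a_\xi=v\rho_\xi$ over $K$. Hence $E=(a_Z+v\rho_Z)\rho_\xi^t$ has rank at most one over $K$. Now \eqref{ineq} gives $2N-r\ge s+(n+1)-1=n+s$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
A small representative of a finite germ has finite fibers. By the constant rank theorem, its restriction to any complex submanifold is therefore an immersion at some point. Thus $H$ has generic rank $n+1$, and $W_H^n$ contains no complex submanifold of dimension $n$. So $W_H^n$ has codimension at least $2$, and Theorem \ref{general} applies with $s=n$.
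\end{proof}

\section{Verification of Example \ref{ex}}\label{sec:example}

The first $n+1$ components of $H$ form an automorphism of $\C^{n+1}$, so $H$ is an embedding. In particular, $W_H$ is empty and $H$ is finite. The Levi form of $M$ at $0$ is nonzero, so $M$ is of finite type there. The Levi form of $M'$ at $0$ is $\re\sum_{j=1}^k\bar z'_j\zeta_j$, which has rank $2k$. Finally,
\[
\rho'\circ H=\re\Big(z_1w+\bar z_1w+2z_1\sum_{j=1}^k|z_j|^2\Big)=(z_1+\bar z_1)\,\rho .
\]
Hence $H(M)\subset M'$, and the factor $a=z_1+\bar z_1$ vanishes at $0$.

\end{document}
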